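\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\noindent}

\begin{document}
\title{A short proof of the upper bound for $p_c$ in range-$R$ bond percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Hong's theorem that range-$R$ bond percolation in $d=2$ and $d=3$ satisfies $p_c(R)V(R)\leq 1+\theta_d/R^{d-1}$, where $V(R)$ is the degree. The associated SIR epidemic is controlled through the $\ell^2$ norm of the local density of visited sites, in place of its supremum. Two variance computations then suffice, and the initial infection needs no regularity. The same proof gives an upper bound of the correct order in every dimension $d\geq 4$.
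\end{abstract}

\section{Introduction}\label{s1}

\subsection{Range-$R$ bond percolation and the main result}

Fix integers $d\geq 2$ and $R\geq 1$. Join $x,y\in\Z^d$ by an edge when $0<\|x-y\|_\infty\leq R$, so that every site has
\[
V(R)=(2R+1)^d-1
\]
neighbours. Dividing coordinates by $R$ gives the graph on $\Z^d/R$ used in \cite{FP16,Hong23}. Edges are open independently with probability $p$. The critical probability $p_c(R)$ is the infimum of those $p$ for which the open cluster of the origin is infinite with positive probability.

Penrose \cite{Pen93} proved that $p_c(R)V(R)\to 1$ as $R\to\infty$. To describe the rate of convergence, put
\[
\eps_d(R)=
\begin{cases}
R^{-(d-1)}, & d=2,3,\\
R^{-4}\log R, & d=4,\\
R^{-d}, & d\geq 5.
\end{cases}
\]
For $d>6$, van der Hofstad and Sakai \cite{HS05} showed by the lace expansion that $p_c(R)V(R)-1$ is asymptotic to a constant multiple of $\eps_d(R)$. For $d=2,3$ the order $\eps_d(R)$ was suggested by the work of Lalley and Zheng \cite{LZ10}. In these two dimensions the lower bound is due to Frei and Perkins \cite{FP16} and the upper bound to Hong \cite{Hong23}. A lower bound of order $\eps_d(R)$ for $d=4,5,6$ is in \cite{Hong23b}. Our purpose is to give a short proof of the upper bound.

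\medskip
\no\textbf{Convention on constants.} All constants depend on $d$ at most. The value of $C$ may differ between occurrences.

\begin{theorem}\label{t:main}
Let $d\geq 2$. There are constants $\theta_d,R_d>0$ such that
\[
p_c(R)V(R)\leq 1+\theta_d\,\eps_d(R)\qquad\text{for all integers } R>R_d.
\]
In particular, $p_c(R)V(R)\leq 1+\theta_d/R^{d-1}$ for such $R$ when $d=2$ or $d=3$.
\end{theorem}

The cases $d=2,3$ are Theorem 1.1 of \cite{Hong23}. The other dimensions require no extra work; we know of no earlier proof for $d=4,5,6$. The only outside results we use are the Berry--Esseen theorem, Kolmogorov's maximal inequality, and the fact that nearest-neighbour site percolation on $\Z^d$ has critical probability less than one.

\subsection{SIR epidemic in a box}\label{s1.2}

A finite set is identified with its indicator function. We write $\langle f,g\rangle=\sum_x f(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. Let $u$ be the uniform distribution on $\{-R,\dots,R\}^d$, the origin included, and let $u_k$ be its $k$-th convolution power. Set $Uf=u*f$. The operator $U$ is symmetric and preserves order and total mass. For a set $X$, the function $UX$ is the local density of $X$.

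Put $K=3\cdot 16^d$ and $n_0=\max\{K,1100^2\}$. Let $n\geq n_0$ be an integer, to be chosen in Section \ref{s2.2}, and set
\begin{equation}\label{e:param}
\lambda=K^{1/n},\qquad p=\frac{\lambda}{(2R+1)^d},\qquad L=\sqrt{nR(R+1)/3}.
\end{equation}
Note that $1\leq\lambda\leq 1+K/n\leq 2$. For $z\in\Z^d$ define the block $B_z$ and the larger box $Q_z$ by
\[
B_z=\Z^d\cap L\big(z+[0,1)^d\big),\qquad Q_z=\Z^d\cap L\big(z+[-4,5)^d\big).
\]
The blocks are disjoint, and $Q_z$ meets $Q_w$ only if $\|z-w\|_\infty\leq 8$. Let $\cA(z)$ be the set of the $2d$ nearest neighbours of the index $z$.

Take a \emph{seed} $A\subseteq B_z$ and a set of \emph{immune} sites $W\subseteq Q_z\setminus A$. The \emph{epidemic with data $(z,A,W)$} is given by $\eta_0=A$ and
\begin{equation}\label{e:sir}
\begin{aligned}
\rho_t&=\eta_0\cup\dots\cup\eta_t,\\
\eta_{t+1}&=\{y\in Q_z\setminus(W\cup\rho_t):\ \text{an open edge joins $y$ to $\eta_t$}\}.
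\end{aligned}
\end{equation}
The sets $\eta_t$ are disjoint, and each of their sites is joined to $A$ by an open path. The epidemic depends only on edges with both ends in $Q_z\setminus W$.

We need two facts about the random walk $(S_t)$ with step distribution $u$ and $S_0=0$. The first concerns its truncated bubble diagram
\[
\beta_n=\|u_1+\dots+u_{n+1}\|^2.
\]

\begin{lemma}\label{l:rw}
For all $R\geq 1$ and $n\geq n_0$ the following hold.

\no(i) $\beta_n\leq CR^{-d}\sum_{k=2}^{2n+2}k^{1-d/2}$.

\no(ii) If $x\in B_z$ and $w\in\cA(z)$, then
\[
\P\big(x+S_t\in Q_z\text{ for all }t\leq n,\ x+S_n\in B_w\big)\geq 16^{-d}.
\]
\end{lemma}

\subsection{Density of the visited set}\label{s1.3}

The next two propositions hold for the epidemic with arbitrary data $(z,A,W)$, and we write $M=|A|$. The first bounds the local density of the visited set in $\ell^2$. The second says that this same norm controls the number of infections lost on the way to an adjacent block.

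\begin{proposition}\label{p:l2}
If $M\geq Kn$, then $\E\|U\rho_n\|^2\leq 2K^2M^2\beta_n$.
\end{proposition}

\begin{proposition}\label{p:mass}
If $M\geq 1$ and $w\in\cA(z)$, then
\[
\P\Big(|\eta_n\cap B_w|<2M-2^{d+1}K\,\|U(W\cup\rho_n)\|^2\Big)\leq \frac{K^3n}{M}.
\]
\end{proposition}

We will take $M$ to be a large multiple of $n$. The loss, of order $M^2\beta_n$, is then small compared with $M$ provided that $n\beta_n$ is small. By Lemma \ref{l:rw}(i) this allows $n$ of order $1/\eps_d(R)$.

The overall plan is that of Hong \cite{Hong23}, who builds on Lalley, Perkins and Zheng \cite{LPZ14} and Bramson, Durrett and Swindle \cite{BDS89}. In that plan the epidemic is run one block at a time, it is stopped if its visited set becomes too dense, and each new seed is stored until its block is reached. We borrow all three devices. Our comparison with site percolation follows Grimmett and Marstrand \cite{GM90}. The martingale decomposition in Section \ref{s3} is standard, and second moments of local densities are used in \cite{LZ10,Hong23} to count simultaneous infections.

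What differs is the meaning of ``too dense''. In \cite{Hong23} the local density is bounded at every point, by means of a Tanaka formula, exponential moments and Garsia's lemma. The seeds there must also satisfy admissibility and thinning conditions, which have to be restored at each step. Here one $\ell^2$ norm controls every kind of collision, and a seed is just a set of $M$ sites in a block. Neither super-Brownian motion nor a coupling with branching random walk is needed.

\medskip
\no\textbf{Organization of the paper.} Section \ref{s2} deduces Theorem \ref{t:main} from the three statements above. Section \ref{s3} records the one-step estimates for the epidemic. Propositions \ref{p:l2} and \ref{p:mass} are proved in Sections \ref{s4} and \ref{s5}, and Lemma \ref{l:rw} in Appendix \ref{a:rw}.

\section{Site percolation and proof of survival}\label{s2}

\subsection{The block estimate}

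Since $d\geq 2$, we may fix $\delta\in(0,1)$ such that, in nearest-neighbour site percolation on $\Z^d$ with density $1-\delta$, the open cluster of the origin is infinite with positive probability (see \cite[Chapter 1]{Gri99}). Set
\[
m=\Big\lceil\frac{4dK^3}{\delta}\Big\rceil,\qquad M=mn,\qquad \kappa^2=\frac{M}{2^{d+1}17^{2d}K},\qquad c_*=\frac{\delta}{2^{d+3}17^{2d}K^3m}.
\]
Call a finite set $X$ \emph{sparse} if $\|UX\|\leq\kappa$. Subsets of sparse sets are sparse.

\begin{lemma}\label{l:block}
Suppose that $n\beta_n\leq c_*$, that $|A|=M$, and that $W$ is covered by at most $17^d-1$ sparse sets. Then, with probability at least $1-\delta$, the epidemic with data $(z,A,W)$ satisfies
\begin{equation}\label{e:good}
\rho_n\text{ is sparse, and }\ |\eta_n\cap B_w|\geq M\ \text{ for every }w\in\cA(z).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{p:l2} and Markov's inequality,
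\[
\P(\rho_n\text{ is not sparse})\leq\frac{2K^2M^2\beta_n}{\kappa^2}=2^{d+2}17^{2d}K^3m\cdot n\beta_n\leq\frac{\delta}{2}.
\]
If $\rho_n$ is sparse, the triangle inequality gives $\|U(W\cup\rho_n)\|\leq 17^d\kappa$, that is,
\[
2^{d+1}K\|U(W\cup\rho_n)\|^2\leq M.
\]
So by Proposition \ref{p:mass}, the probability that $\rho_n$ is sparse and $|\eta_n\cap B_w|<M$ for some $w\in\cA(z)$ is at most $2dK^3/m\leq\delta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s2.2}

\begin{proposition}\label{p:surv}
If $n\beta_n\leq c_*$ and $|B_0|\geq M$, then $p_c(R)\leq p$.
\end{proposition}

\begin{proof}
We examine indices $z\in\Z^d$ one at a time, each at most once. Each examined index receives a seed $A_z\subseteq B_z$ of size $M$, a sparse set $X_z\subseteq Q_z$, and a verdict, good or bad. All choices are made according to a fixed enumeration of $\Z^d$.

\medskip
\no\textbf{The algorithm.} Begin with $z=0$ and a fixed set $A_0\subseteq B_0$ of size $M$. At each later step, choose an unexamined $z$ with $z\in\cA(v)$ for some good $v$, and stop if there is none. Let $A_z$ consist of $M$ sites of $\eta_n^v\cap B_z$, where $\eta^v$ is the epidemic that was run at $v$. In both cases put
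\[
W_z=(Q_z\setminus A_z)\cap\bigcup_{w\text{ examined before }z}X_w,
\]
and let $(\eta^z_t,\rho^z_t)$ be the epidemic with data $(z,A_z,W_z)$.

For $t=0,\dots,n-1$ in turn, as long as $\rho_t^z$ is sparse, we \emph{process} the sites of $\eta^z_t$. This means that we reveal the edges between $\eta^z_t$ and $Q_z\setminus(W_z\cup\rho^z_t)$, which determine $\eta^z_{t+1}$. Let $X_z$ be the largest sparse set in the chain
\[
\emptyset\subseteq\rho_0^z\subseteq\dots\subseteq\rho_n^z.
\]
Every site processed at $z$ belongs to $X_z$. The revealed edges determine $X_z$ and whether \eqref{e:good} holds. We declare $z$ bad if \eqref{e:good} fails; the verdict in the other case is specified below.

\medskip
\no\textbf{The epidemic at $z$ uses only unrevealed edges.} Every revealed edge has a processed endpoint. It is therefore enough to show that no site $x\in Q_z\setminus W_z$ was processed before step $z$. For $x\notin A_z$ this follows from the definition of $W_z$, and for $z=0$ it is trivial. So let $x\in A_z\subseteq\eta_n^v$.

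By \eqref{e:sir}, $x$ lies in $Q_v$ but in neither $W_v$ nor $\rho_{n-1}^v\supseteq A_v$. Hence $x$ was not processed before or during step $v$. As $v$ is good, $x\in\rho_n^v=X_v$. Now let $w$ be examined strictly between $v$ and $z$. Then $x\notin A_w$, because $B_w$ and $B_z$ are disjoint. Thus $x$ is either outside $Q_w$ or in $W_w$, and it was not processed at $w$.

\medskip
\no\textbf{Comparison with site percolation.} Given the history before step $z$, the edges within $Q_z\setminus W_z$ are thus open independently with probability $p$. Moreover, $W_z$ is covered by the sparse sets $X_w$ with $w$ already examined and $0<\|w-z\|_\infty\leq 8$. There are at most $17^d-1$ of these. By Lemma \ref{l:block}, the conditional probability $\pi_z$ of \eqref{e:good} is at least $1-\delta$. When \eqref{e:good} holds, we declare $z$ good with probability $(1-\delta)/\pi_z$, using independent randomness, and bad otherwise.

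Each examined index is now good with conditional probability exactly $1-\delta$. The algorithm is therefore the usual exploration of the open cluster of the origin in site percolation of density $1-\delta$. With positive probability it examines infinitely many indices. The seeds $A_z$ are disjoint and nonempty, and by induction each of their sites is joined to $A_0$ by an open path. So with positive probability some site of the finite set $A_0$ lies in an infinite open cluster. Translation invariance gives $p\geq p_c(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $a\in(0,1)$ and $n=\lfloor a/\eps_d(R)\rfloor$. For fixed $a$ and large $R$ we have $n\geq n_0$, and Lemma \ref{l:rw}(i) gives
\[
n\beta_n\leq\frac{C}{R^d}\times
\begin{cases}
n^{3-d/2}, & d=2,3,\\
n\log n, & d=4,\\
n, & d\geq 5.
\end{cases}
\]
In each case the right side is at most $Ca$, with $C$ independent of $a$. Fix $a$ so small that $Ca\leq c_*$. For large $R$ we also have $|B_0|\geq L^d\geq L^2\geq nR^2/3\geq M$. Proposition \ref{p:surv} and \eqref{e:param} now yield
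\[
p_c(R)V(R)\leq\lambda\leq 1+\frac{K}{n}\leq 1+\frac{2K}{a}\,\eps_d(R).\qedhere
\]
\end{proof}

\section{Preliminaries for the SIR epidemic}\label{s3}

In Sections \ref{s3}--\ref{s5} we fix data $(z,A,W)$ and write $M=|A|$. All functions that appear have finite support.

Let $\cF_t=\sigma(\eta_0,\dots,\eta_t)$ and $q_t(y)=\P(y\in\eta_{t+1}\mid\cF_t)$. The sets $\eta_0,\dots,\eta_t$ are found without looking at any edge between $\eta_t$ and the complement of $\rho_t$. Given $\cF_t$, the indicators $\eta_{t+1}(y)$ are therefore independent, since they depend on disjoint sets of such edges.

If $y\in Q_z\setminus(W\cup\rho_t)$ has $k$ neighbours in $\eta_t$, then $q_t(y)=1-(1-p)^k$ and $pk=\lambda U\eta_t(y)$. For all other $y$ we have $q_t(y)=0$. From $pk-\frac12(pk)^2\leq 1-(1-p)^k\leq pk$ we obtain
\begin{align}
q_t&\leq\lambda U\eta_t &&\text{on }\Z^d,\label{e:up}\\
q_t&\geq\lambda U\eta_t-\lambda(U\eta_t)1_{W\cup\rho_t}-\tfrac12(\lambda U\eta_t)^2 &&\text{on }Q_z.\label{e:low}
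\end{align}
Summing \eqref{e:up} over $\Z^d$ and iterating gives
\begin{equation}\label{e:mean}
\E|\eta_t|\leq\lambda^tM\leq KM\qquad\text{for }t\leq n.
\end{equation}

Put $\xi_t=\eta_t-q_{t-1}$ for $t\geq 1$. The variables $\xi_t(y)$ have mean zero and satisfy $\E\,\xi_t(y)^2\leq\E\,\eta_t(y)$. They are pairwise orthogonal: for different times because they are martingale differences, and for equal times by conditional independence. Hence, for deterministic functions $h_1,\dots,h_n$,
\begin{equation}\label{e:var}
\E\Big(\sum_{t=1}^n\langle h_t,\xi_t\rangle\Big)^2\leq\sum_{t=1}^n\langle h_t^2,\E\,\eta_t\rangle.
\end{equation}

\section{The $\ell^2$ bound for the visited set}\label{s4}

\begin{proof}[Proof of Proposition \ref{p:l2}]
By \eqref{e:up}, $\eta_{t+1}\leq\lambda U\eta_t+\xi_{t+1}$. As $U$ preserves order, induction gives
\[
\eta_t\leq(\lambda U)^tA+\sum_{s=1}^t(\lambda U)^{t-s}\xi_s.
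\]
Sum over $0\leq t\leq n$ and apply $U$. With $g_j=\sum_{i=0}^j\lambda^iu_{i+1}$, the result is
\begin{equation}\label{e:duh}
0\leq U\rho_n\leq g_n*A+\sum_{s=1}^ng_{n-s}*\xi_s.
\end{equation}
For $j\leq n$ we have $0\leq g_j\leq K(u_1+\dots+u_{n+1})$, and so $\|g_j\|^2\leq K^2\beta_n$.

The first term on the right of \eqref{e:duh} is deterministic. It is a sum of $M$ translates of $g_n$, so its norm is at most $M\|g_n\|$. The second term has mean zero. Square \eqref{e:duh} at a site $x$, apply \eqref{e:var} with $h_s=g_{n-s}(x-\cdot)$, and sum over $x$. Using \eqref{e:mean}, we get
\[
\E\|U\rho_n\|^2\leq M^2\|g_n\|^2+\sum_{s=1}^n\|g_{n-s}\|^2\,\E|\eta_s|\leq K^2\beta_n(M^2+nKM).
\]
Since $Kn\leq M$, this is at most $2K^2M^2\beta_n$.
\end{proof}

\section{Mass propagation to adjacent blocks}\label{s5}

\begin{proof}[Proof of Proposition \ref{p:mass}]
Define $f_n=1_{B_w}$ and $f_t=\lambda 1_{Q_z}Uf_{t+1}$ for $0\leq t<n$. Equivalently,
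\[
f_t(x)=\lambda^{n-t}\,\P\big(x+S_j\in Q_z\text{ for all }j\leq n-t,\ x+S_{n-t}\in B_w\big).
\]
Each $f_t$ vanishes off $Q_z$, and $0\leq f_t\leq K/\lambda$ for $t\geq 1$. By Lemma \ref{l:rw}(ii), $f_0\geq 16^{-d}K=3$ on $B_z$, so $\langle f_0,\eta_0\rangle\geq 3M$.

Write $X=W\cup\rho_n$. Since $\eta_t\subseteq Q_z$ and $U$ is symmetric, $\langle f_{t+1},\lambda U\eta_t\rangle=\langle f_t,\eta_t\rangle$. Hence \eqref{e:low} and $\lambda\leq 2$ give, for $0\leq t<n$,
\begin{align*}
\langle f_{t+1},\eta_{t+1}\rangle&=\langle f_{t+1},q_t\rangle+\langle f_{t+1},\xi_{t+1}\rangle\\
&\geq\langle f_t,\eta_t\rangle-K\langle U\eta_t,X\rangle-K\|U\eta_t\|^2+\langle f_{t+1},\xi_{t+1}\rangle.
\end{align*}
The functions $U\eta_t$, $t<n$, are nonnegative and their sum is at most $UX$. Summing over $t$ therefore yields
\begin{equation}\label{e:tele}
|\eta_n\cap B_w|\geq 3M-K\langle UX,X\rangle-K\|UX\|^2+Y,\qquad Y=\sum_{t=1}^n\langle f_t,\xi_t\rangle.
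\end{equation}

For $\|x\|_\infty\leq R$ we have
\[
u_2(x)=\prod_{i=1}^d\frac{2R+1-|x_i|}{(2R+1)^2}\geq 2^{-d}u(x).
\]
So $u\leq 2^du_2$ everywhere, and $\langle UX,X\rangle\leq 2^d\langle U^2X,X\rangle=2^d\|UX\|^2$. Thus \eqref{e:tele} implies
\[
|\eta_n\cap B_w|\geq 3M-2^{d+1}K\|UX\|^2+Y.
\]
Finally, \eqref{e:var} and \eqref{e:mean} give $\E Y^2\leq K^3nM$. By Chebyshev's inequality, $\P(Y<-M)\leq K^3n/M$, as claimed.
\end{proof}

\appendix

\section{Random walk estimates}\label{a:rw}

We use the Berry--Esseen theorem in the following form \cite[Section XVI.5]{Fel71}. Consider a sum of $t$ i.i.d.\ centred variables with variance $\sigma^2>0$ and third absolute moment $\gamma$, divided by $\sigma\sqrt t$. Its distribution function differs from the standard normal distribution function $\Phi$ by at most $3\gamma/(\sigma^3\sqrt t)$.

The coordinates $S^1,\dots,S^d$ of $S$ are independent walks with steps uniform on $\{-R,\dots,R\}$. For these steps $\sigma^2=R(R+1)/3$, so that $R\leq\sqrt3\,\sigma$ and $\gamma\leq R\sigma^2\leq\sqrt3\,\sigma^3$. Hence, for every interval $I$ and all $t,R\geq 1$,
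\begin{equation}\label{e:be}
\Big|\P\Big(\frac{S_t^i}{\sigma\sqrt t}\in I\Big)-\int_Id\Phi\Big|\leq\frac{11}{\sqrt t}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:rw}]
(i) Apply \eqref{e:be} to the interval $|s|\leq R/(\sigma\sqrt t)$, whose length is at most $2\sqrt{3/t}$. This gives $\P(|S_t^i|\leq R)\leq 13/\sqrt t$. Therefore, for $k\geq 2$,
\[
u_k(0)=(2R+1)^{-d}\,\P(\|S_{k-1}\|_\infty\leq R)\leq CR^{-d}k^{-d/2}.
\]
By the symmetry of $u$,
\[
\beta_n=\sum_{i,j=1}^{n+1}u_{i+j}(0)\leq\sum_{k=2}^{2n+2}k\,u_k(0),
\]
and (i) follows.

(ii) Note that $L=\sigma\sqrt n$, and fix a coordinate $i$. The condition $x_i+S_n^i\in L(w_i+[0,1))$ asks that $S_n^i/L$ lie in a certain interval of length one contained in $[-2,2]$. Since $n\geq 1100^2$, \eqref{e:be} shows that it has probability at least
\[
\Phi(2)-\Phi(1)-0.01\geq\frac18.
\]
By Kolmogorov's maximal inequality,
\[
\P\Big(\max_{t\leq n}|S_t^i|\geq 4L\Big)\leq\frac{n\sigma^2}{16L^2}=\frac1{16}.
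\]
So with probability at least $1/16$, the $i$-th coordinate of $x+S$ stays in $L(z_i+[-4,5))$ up to time $n$ and ends in $L(w_i+[0,1))$. Independence of the $d$ coordinates gives (ii).
\end{proof}

\end{document}
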